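\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\p}{\mf p}
\newcommand{\os}{\mf o}
\newcommand{\sca}{\mf s}

\begin{document}

\title[Regular quadratic lattices represent ideals]{Regular quadratic lattices represent ideals: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kala and Park proved that, over a totally real number field, every positive definite regular quadratic lattice of rank at least $4$ has a regular sublattice of finite index whose nonzero values are exactly the totally positive elements of twice its scale. We give a short proof that replaces their iteration of Watson transformations by a single maximal choice of an ideal at each prime. It needs no Jordan splittings and is the same at dyadic and non-dyadic primes.
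\end{abstract}

\keywords{regular quadratic form, quadratic lattice, totally real number field, Hensel's lemma}
\subjclass[2020]{11E08, 11E12, 11E20, 11R80}

\maketitle

\section{Introduction}\label{sec:intro}

A positive definite quadratic form over $\Z$ is called {\it regular} when congruences are the only obstruction to representing a positive integer by it. The notion goes back to Dickson \cite{Di}. The standard tools for its study are the transformations of Watson \cite{Wa1,Wa2}, which pass from a regular lattice to a regular sublattice with a simpler local structure. Chan--Icaza \cite{CI} adapted them to ternary lattices over arbitrary totally real number fields.

Kala--Park \cite{KP} recently used these transformations to link regular lattices of higher rank to universal ones. In their main theorem, $\os^{+}$ stands for the set of totally positive integers and $\sca$ for the scale (see Section \ref{sec:notation} for the definitions).

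\begin{thm}[{\cite[Theorem 1.1]{KP}}]\label{thm:main}
Let $L$ be a positive definite regular lattice of rank at least $4$ over the ring of integers $\os$ of a totally real number field $F$. Then $L$ has a regular sublattice $L'$ that spans $FL$ and satisfies
\begin{equation}\label{eq:main}
Q(L'\setminus\{0\})=2\sca(L')\cap\os^{+}.
\end{equation}
\end{thm}

From this and known results on universal lattices, they deduced that few real quadratic fields admit a positive definite regular lattice of a given rank $n\ge4$. Such fields have density $0$ under the generalized Riemann hypothesis and a hypothesis on class numbers, and for $n\le7$ only finitely many of them have narrow class number $1$ \cite[Theorems 1.2 and 1.3]{KP}.

To our knowledge, the only previous proof of Theorem \ref{thm:main} is the one in \cite[Sections 3--6]{KP}. It determines the values of modular lattices, separately at non-dyadic and at dyadic primes, and follows a Jordan splitting through repeated Watson transformations. A normalized volume then shows that the process stops, with a further case analysis in rank $4$, where the volume need not drop at each step.

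The purpose of this note is to obtain $L'$ directly. At each prime $\p$, we will consider the submodules $M$ of $L_\p$, of any rank, for which $Q(M)=2\sca(M)\ne0$, and take the largest ideal $\mf a_\p$ that occurs as $Q(M)$. If two vectors $v,w\in L_\p$ had $Q(v),Q(w)\in\mf a_\p$ but $2B(v,w)\notin\mf a_\p$, then by Hensel's lemma they would span such a submodule with a larger ideal. Hence the vectors with values in $\mf a_\p$ form a lattice, and this will be $L'_\p$. The rank enters in showing that some $M$ exists, which is a question about the quadratic space alone.

Two ingredients of this argument are well known. Hensel's lemma is used as in the classical proof that, in an anisotropic space over a local field, the vectors with values in a given ideal form a lattice (see \cite[91:1]{O}). Closer still is the work of Beli \cite[Lemmas 4.1 and 4.3]{Be}, who uses a version of our Lemma \ref{lem:hensel} to decide when the vectors of a dyadic lattice that do not generate its norm form a sublattice. The second ingredient is that a sublattice defined by a divisibility condition on $Q$ inherits regularity. This underlies Watson's method and appears in \cite[Lemma 4.3]{KP}. Our contribution is the maximal choice of $\mf a_\p$, which makes the iteration, the proof of its termination, and the structure theory of dyadic lattices unnecessary. The only results that we quote are the textbook facts in Section \ref{sec:notation}.

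\section{Preliminaries}\label{sec:notation}

\subsection*{Number fields}

We keep the notation of \cite{KP}. For a prime (i.e., a nonzero prime ideal) $\p$ of $\os$, let $F_\p$ and $\os_\p$ be the completions of $F$ and $\os$. The maximal ideal of $\os_\p$ is again written $\p$, and $\pi$ is a generator of it. By {\it Hensel's lemma} we mean the statement that a polynomial over $\os_\p$, not necessarily monic, has a root in $\os_\p$ if its reduction modulo $\p$ has a simple root in $\os_\p/\p$ (see \cite[Ch.~II, \S4]{Se}).

Let $E$ be the unramified quadratic extension of $F_\p$, with ring of integers $\os_E$, norm $N$, and trace $\Tr$. Then (see \cite[Ch.~V, \S2]{Se})
\begin{equation}\label{eq:unram}
N(\os_E^{\times})=\os_\p^{\times}\qquad\text{and}\qquad \Tr(\os_E)=\os_\p.
\end{equation}

\subsection*{Quadratic spaces and lattices}

A {\it quadratic space} $V$ over $F$ or $F_\p$ is finite-dimensional and carries a nondegenerate symmetric bilinear form $B$. We put $Q(v):=B(v,v)$, so that
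\begin{equation}\label{eq:polar}
Q(v+w)=Q(v)+2B(v,w)+Q(w).
\end{equation}
Let $M\subset V$ be a finitely generated module over $\os$ or $\os_\p$, respectively. We write $Q(M)$ for the {\it set} of values of $Q$ on $M$, and $\sca(M)$ for the {\it scale} of $M$, the (possibly zero) fractional ideal generated by the elements $B(v,w)$ with $v,w\in M$. If $M$ spans $V$, it is a {\it lattice on $V$}, of {\it rank} $\dim V$. As in \cite{KP}, the scale of a lattice is required to be an integral ideal.

The space $V$ is {\it isotropic} if $Q$ vanishes at some nonzero vector. We will use two facts about a quadratic space over $F_\p$.
\begin{itemize}
\item[(S1)] If it is isotropic, then it contains $v,w$ with $Q(v)=Q(w)=0$ and $2B(v,w)=1$ \cite[\S42]{O}.
\item[(S2)] If it is not isotropic and has dimension at least $4$, then it is isometric to $E\oplus E$ with the form $Q(x,y)=N(x)+\pi N(y)$ \cite[63:17--63:19]{O}.
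\end{itemize}

\subsection*{Localization and regularity}

Let $L$ be an $\os$-lattice on $V$. Its {\it localization} $L_\p:=\os_\p L$ is a lattice on $V_\p:=V\otimes_FF_\p$ of scale $\sca(L)\os_\p$. We will also use the following.
\begin{itemize}
\item[(L1)] A vector of $V$ lies in $L$ if and only if it lies in every $L_\p$. If $J(\p)\subset L_\p$ are lattices on the spaces $V_\p$, with equality for all but finitely many $\p$, then there is a lattice $J\subset L$ on $V$ with $J_\p=J(\p)$ for all $\p$ \cite[\S81, in particular 81:14]{O}.
\item[(L2)] If $L$ has rank at least $3$, then $Q(L_\p)=\os_\p=2\sca(L_\p)$ for all but finitely many $\p$. Indeed, by \cite[92:1b]{O} this holds whenever $2$ and the determinant of $L_\p$ are units of $\os_\p$.
\end{itemize}

The lattice $L$ is {\it positive definite} if $Q(L\setminus\{0\})\subset\os^{+}$. In that case, a nonzero $\alpha\in\os$ is {\it locally represented} by $L$ if it is totally positive and lies in $Q(L_\p)$ for all $\p$, and $L$ is {\it regular} if $Q(L)$ contains every such $\alpha$.

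\section{The sublattice at a fixed prime}\label{sec:local}

In this section we will construct the localizations of $L'$. We fix an arbitrary prime $\p$ and an $\os_\p$-lattice $K$ of rank at least $4$ on a space $W$.

\begin{defn}\label{def:adm}
An $\os_\p$-submodule $M$ of $K$, of any rank, is {\it admissible} if $Q(M)=2\sca(M)\ne0$.
\end{defn}

\begin{lem}\label{lem:exist}
The lattice $K$ has an admissible submodule.
\end{lem}

\begin{proof}
It is enough to find a finitely generated module $M\subset W$ with $Q(M)=2\sca(M)=\os_\p$, for then $\pi^{j}M$ is an admissible submodule of $K$ when $j$ is large.

If $W$ is isotropic, take $M:=\os_\p v+\os_\p w$ with $v,w$ as in (S1). Here $Q(sv+tw)=st$ and $2\sca(M)=\os_\p$.

Otherwise, identify $W$ with $E\oplus E$ by (S2) and take $M:=\os_E\oplus\os_E$. By \eqref{eq:unram}, each nonzero element of $\os_\p$ equals $N(x)$ or $\pi N(x)$ for some $x\in\os_E$, according to the parity of its valuation. Thus $Q(M)=\os_\p$, and $2\sca(M)\subset\os_\p$ by \eqref{eq:polar}. This inclusion is an equality by \eqref{eq:unram}, since $2B\big((x,0),(1,0)\big)=\Tr(x)$.
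\end{proof}

\begin{lem}\label{lem:hensel}
Let $v,w\in K$ be such that $b:=2B(v,w)\ne0$ and $Q(v),Q(w)\in b\p$. Then $H:=\os_\p v+\os_\p w$ is admissible and $Q(H)=b\os_\p$.
\end{lem}

\begin{proof}
The assumptions give $Q(H)\subset b\os_\p=2\sca(H)$. For each $c\in\os_\p$, the polynomial
\[
b^{-1}Q(w)\,T^{2}+T+b^{-1}Q(v)-c\in\os_\p[T]
\]
is congruent to $T-c$ modulo $\p$. By Hensel's lemma it has a root $t\in\os_\p$, and then $Q(v+tw)=bc$.
\end{proof}

For admissible $M$, the set $Q(M)$ is an ideal $\p^{k}$ with $k\ge0$. By Lemma \ref{lem:exist} there is therefore a largest ideal of this form, which we denote by $\mf a(K)$.

\begin{prop}\label{prop:local}
The set $K':=\{v\in K\mid Q(v)\in\mf a(K)\}$ is a lattice on $W$, and
\[
Q(K')=2\sca(K')=\mf a(K).
\]
\end{prop}

\begin{proof}
Write $\mf a:=\mf a(K)$. Let $v,w\in K'$ and put $b:=2B(v,w)$. If $b\notin\mf a$, then $b\ne0$ and $\mf a\subset b\p$, so Lemma \ref{lem:hensel} yields an admissible $H$ with $Q(H)=b\os_\p\supsetneq\mf a$. This contradicts the maximality of $\mf a$. Hence
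\begin{equation}\label{eq:key}
2B(v,w)\in\mf a\qquad\text{for all }v,w\in K'.
\end{equation}
By \eqref{eq:polar} and \eqref{eq:key}, $K'$ is closed under addition. It is also closed under multiplication by $\os_\p$ and lies between $\mf aK$ and $K$, so it is a lattice on $W$.

Now take an admissible $M$ with $Q(M)=\mf a$. Then $M\subset K'$, and so
\[
\mf a=Q(M)\subset Q(K')\subset\mf a\qquad\text{and}\qquad\mf a=2\sca(M)\subset2\sca(K')\subset\mf a,
\]
where the last inclusion is \eqref{eq:key}.
\end{proof}

\section{Global results}\label{sec:main}

In this section we will assemble the local lattices from Proposition \ref{prop:local} into $L'$.

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Apply Proposition \ref{prop:local} to $K=L_\p$ for every prime $\p$. By (L2), for all but finitely many $\p$ we have $\mf a(L_\p)=\os_\p$, and thus $(L_\p)'=L_\p$. So (L1) provides a lattice $L'\subset L$ on $FL$ with $L'_\p=(L_\p)'$ for all $\p$. Put $\mf a:=2\sca(L')$. Proposition \ref{prop:local} gives
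\begin{equation}\label{eq:localvalues}
Q(L'_\p)=\mf a(L_\p)=2\sca(L'_\p)=\mf a\os_\p\qquad\text{for all }\p,
\end{equation}
and hence, by (L1) and the definition of $(L_\p)'$,
\begin{equation}\label{eq:cut}
L'=\{v\in L\mid Q(v)\in\mf a\}.
\end{equation}

By \eqref{eq:localvalues}, the nonzero elements that are locally represented by $L'$ are exactly those of $\mf a\cap\os^{+}$. Each such $\alpha$ is also locally represented by the regular lattice $L\supset L'$. Thus $\alpha=Q(v)$ for some nonzero $v\in L$, and $v\in L'$ by \eqref{eq:cut}. This shows both that $L'$ is regular and that $Q(L'\setminus\{0\})=\mf a\cap\os^{+}$.
\end{proof}

We end with two by-products of the construction. First, $L'$ is the \textbf{largest sublattice} of $L$ that satisfies \eqref{eq:main}. To see this, let $J\subset L$ be any lattice on $FL$ with this property and put $\mf b:=2\sca(J)$. As $J$ is dense in the compact set $J_\p$, the set $Q(J_\p)$ is the closure of $Q(J)$ in $\os_\p$. This closure is $\mf b\os_\p$, because for every $j\ge0$, each element of $\mf b$ becomes totally positive after adding a large rational integer from $\mf b\p^{j}$. So $J_\p$ is admissible, whence $J_\p\subset L'_\p$ for all $\p$, and $J\subset L'$.

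\medskip

Second, for a positive definite regular lattice $L$ of \textbf{rank $3$} on $V$, the conclusion of Theorem \ref{thm:main} holds if and only if $V_\p$ is isotropic for every prime $\p$. The condition is sufficient, since we needed rank at least $4$ only in order to apply (S2). Conversely, if a lattice $J\subset L$ on $V$ satisfies \eqref{eq:main}, then $Q(J_\p)$ is a nonzero ideal by the closure argument above, and so $Q(V_\p)=F_\p$. In particular, some $v\in V_\p$ has $Q(v)=-\det V_\p$. The orthogonal complement of $v$ is then a plane of determinant $-1$ modulo squares, and hence is isotropic.

\end{document}
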